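\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fm}{\mathfrak{m}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{Periodic solutions to forced relativistic Kepler problems:\\
optimal multiplicity for large winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the planar relativistic Kepler problem with a smooth $T$-periodic external potential of arbitrary size. We prove that every large integer is the winding number of at least $3\lceil T/T_*\rceil-1$ solutions of period $T$, where $T_*=2\pi\alpha/(mc^3)$. The bound previously known without a smallness assumption was two. We also show that the new bound is attained, for every $T$ and every large winding number.
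\end{abstract}

\section{Introduction}

In special relativity, a particle of mass $m$ subject to an attracting centre and to a periodic external force obeys the equation
\begin{equation}\label{eq}
\frac{d}{dt}\left(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\right)=-\alpha\frac{x}{|x|^3}+\nabla_xU(t,x),\qquad x\in\RR^2\setminus\{0\}.
\end{equation}
Here $c$ is the speed of light, $\alpha>0$, and $U:\RR\times\RR^2\to\RR$ is $T$-periodic in time. We ask how many $T$-periodic solutions have a given winding number $k$ around the origin. The answer involves
\[
T_*=\frac{2\pi\alpha}{mc^3},\qquad N=\Big\lceil\frac{T}{T_*}\Big\rceil-1.
\]

When $U=0$ and $|k|$ is large, these solutions form one circle and $N$ two-dimensional tori \cite{BDF,BDP}. Under a small perturbation, at least three solutions survive from each torus, by Boscaggin, Dambrosio and Feltrin \cite{BDF}. At least two survive from the circle, by Boscaggin, Feltrin and Papini \cite{BFP}; see also \cite{Ga}. The admissible size of the perturbation depends on $k$. For potentials of any size, Boscaggin, Dambrosio and Papini \cite[Theorem 1.1]{BDP} found two solutions for each $k\neq0$. Other non-perturbative results concern the spatial problem \cite{BDP2} and the fixed-energy problem \cite{BFP2}. As far as we know, the bound two has not been improved.

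Our main result is that the full perturbative count $3N+2$ holds with no smallness assumption and no condition on the period.

\begin{Theorem}\label{main}
Let $T>0$ and let $U$ be $T$-periodic in time and of class $C^\infty$. There is $k_0$ such that, for every integer $k$ with $|k|\ge k_0$, equation \eqref{eq} has at least
\[
3N+2=3\lceil T/T_*\rceil-1
\]
$T$-periodic solutions with winding number $k$. The same $k_0$ works for all $T$-periodic $C^2$ potentials that are close enough to $U$ in $C^2(\RR\times\{|x|\le 2cT\})$.
\end{Theorem}

This improves the bound of \cite{BDP} for every $T>T_*$. The uniformity in $k$ goes beyond \cite{BDF,BFP} even near $U=0$. Our second result shows that the number in Theorem \ref{main} cannot be raised.

\begin{Theorem}\label{sharp}
Let $T>0$ and let $|k|$ be large. There are smooth $T$-periodic potentials, arbitrarily small in any $C^l$ norm, for which \eqref{eq} has exactly $3N+2$ solutions of period $T$ and winding number $k$.
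\end{Theorem}

The potentials in Theorem \ref{sharp} depend on $k$. For $|k|=1$ the same construction gives exactly two solutions, so Theorem \ref{main} needs some restriction on $k$. We do not estimate $k_0$. Our proof also uses high derivatives of $U$, whereas \cite{BDP} needs only Carath\'eodory conditions.

The proof of Theorem \ref{main} is variational. The space of loops with winding number $k$ is homotopy equivalent to a circle, so its topology accounts for two solutions only. When $k$ is large, however, a loop can make almost all its turns during a few close encounters with the centre. We filter the loop space by the number $n$ of these encounters. The $n$-th term is modelled on the probability measures with at most $n$ atoms on the time circle, an idea borrowed from Djadli and Malchiodi \cite{DM}. A cup-length argument, in the tradition of Conley and Zehnder \cite{CZ}, then gives three solutions for each $n\le N$, and two more at the top.

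The main difficulty is that a gradient flow may create new encounters. We construct a pseudo-gradient flow that does not. The obstructions to this construction are critical points with Lagrange multipliers. They shadow chains of collision orbits, much like the second species solutions of Bolotin and MacKay \cite{BM}, but no non-degeneracy is available. We show that their action, after an explicit correction, is a near-critical value of a smooth function of finitely many variables. By Yomdin's quantitative Sard theorem \cite{Yo}, such values are rare enough to be avoided.

Section \ref{s2} introduces the variational setting and states the key estimate, Theorem \ref{key}, whose proof occupies the Appendix. Theorem \ref{main} is proved in Section \ref{s3} and Theorem \ref{sharp} in Section \ref{s4}.

\section{The variational setting}\label{s2}

By scaling we take $m=c=\alpha=1$, so that $2\pi N<T\le2\pi(N+1)$, and we reuse these three letters. By reflection we take $k>0$. The case $N=0$ of Theorem \ref{main} is contained in \cite{BDP}, so we assume $N\ge1$, except in Section \ref{s4}.

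From now on $U_0$ is the smooth potential of Theorem \ref{main}, $U$ is a $T$-periodic $C^2$ potential, and $\delta=\|U-U_0\|_{C^2}\le1$. A loop with speed less than one and non-zero winding number lies in $\{|x|\le T\}$. After subtracting a function of $t$ and cutting off, we may thus assume that both potentials vanish for $x=0$ and for $|x|\ge2T$. We write $x=re^{i\theta}$ and $\TT=\RR/T\mathbb Z$. Constants $C$ never depend on $k$ or $U$.

\subsection{The action functional}

For a large $\Lambda$, to be chosen after $k$, let
\[
F(v)=\max_{p\in\RR^2}\Big\{\langle p,v\rangle-\sqrt{1+|p|^2}-\tfrac12(|p|-\Lambda)_+^2\Big\}.
\]
This function is $C^{1,1}$, radial and uniformly convex. It equals $-\sqrt{1-|v|^2}$ where $|\nabla F(v)|\le\Lambda$. Moreover $F(v)\le0$ for $|v|\le1$, and $F(v)\ge\Lambda(|v|-1)_+-1$. Put $b=T(3+\|U_0\|_\infty)$ and
\[
J(x)=\int_\TT\Big(F(\dot x)+\frac1r-\dot\theta+U(t,x)\Big)dt.
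\]
Let $X$ be the set of loops in $H^1(\TT,\RR^2)$ with winding number $k$, $r>4/\Lambda$ and $J\le b$.

Since $(\dot\theta-1/r)_+\le(|\dot x|-1)_+/r$, the integrand of $J$ is at least
\[
|1/r-\dot\theta|+\tfrac\Lambda2(|\dot x|-1)_+-1-\|U\|_\infty.
\]
Hence, on $X$,
\begin{equation}\label{apriori}
|J|\le b,\qquad \int_\TT\Big|\frac1r-\dot\theta\Big|\,dt\le2b,\qquad\int_\TT\frac{|\dot x|}{r}\,dt\le2\pi k+3b.
\end{equation}
The last two bounds give $r\ge r_k$ for some $r_k>0$ independent of $\Lambda$. We take $\Lambda>8/r_k$. Then $X$ is closed and bounded in $H^1$.

\subsection{Constrained critical points}

Let $\tau_0,\rho_0>0$ be the constants of Lemma \ref{eject}, which depend only on $U_0$ and $T$. Fix an integer $M>\max(N,T/\tau_0)$, and then $d>0$ with
\begin{equation}\label{d}
10d<\tau_0,\qquad 4d(M+1)<T-2\pi N,\qquad 2^{N+6}N^2d<T.
\end{equation}
Let $\chi:\TT\to[0,1]$ equal $1$ on $[-d,d]$, vanish outside $[-2d,2d]$, and be affine in between. A \emph{weight of order} $n\in\{1,\dots,M\}$ is a function
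\[
P(t)=2\prod_{i=0}^n\Big(1-\big(1-\tfrac12\lambda_i^2\big)\chi(t-y_i)\Big),\qquad y_i\in\TT,\quad\lambda_i\ge0,\quad\sum_i\lambda_i=1.
\]
We call the $y_i$ \emph{markers}. Near an isolated marker $P=\lambda_i^2$, and away from all markers $P=2$. Define
\[
\Psi_n(x)=\min\Big\{\int_\TT P\dot\theta\,dt:\ P\text{ is a weight of order }n\Big\},
\]
and call the minimizers \emph{optimal} for $x$. For $y\in\TT^n$ let
\[
D_x(y)=\int_\TT\prod_{i=1}^n\big(1-\chi(t-y_i)\big)\frac{dt}{r}.
\]
Some $\lambda_i$ is at least $1/(n+1)$, so \eqref{apriori} yields
\begin{equation}\label{comp}
\frac{\min_{\TT^n}D_x}{(n+1)^2}-C\le\Psi_n\le2\min_{\TT^n}D_x+C,\qquad\Psi_{n+1}\le\Psi_n+C.
\end{equation}
Thus $\Psi_n$ measures how many turns are made outside $n$ short time intervals. By \eqref{d}, we also have $\Psi_n\ge1/(C\max r)-C$.

\begin{Definition}
A loop $x\in X$ is a \emph{constrained critical point} if it is a critical point of
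\[
J+\int_\TT Q\dot\theta\,dt+\int_\TT r\,d\nu
\]
for some $Q$ and $\nu$ of the following kind.
\begin{enumerate}
\item $Q=\int P\,d\varpi(P)$, where $\varpi$ is a non-negative measure of mass $\mu\le1$ on weights, of any orders, that are optimal for $x$ and satisfy $\int P\dot\theta\,dt\le\sqrt k$.
\item $\nu$ is a non-negative measure of mass at most $2b/\rho_0$, supported where $r$ attains its maximum.
\end{enumerate}
\end{Definition}

The momentum $p=\nabla F(\dot x)$ of such a loop satisfies
\begin{equation}\label{EL}
dp=\Big(-\frac x{r^3}+\nabla_xU-\dot Q\,\nabla_x\theta\Big)dt+\frac xr\,d\nu.
\end{equation}
Its total variation is therefore bounded independently of $\Lambda$. Since $\int\dot x\,dt=0$, the convex hull of its range contains the origin, so $|p|$ is bounded independently of $\Lambda$ too. We take $\Lambda$ above this bound. Then $p=\dot x/\sqrt{1-|\dot x|^2}$, and in particular the critical points of $J$ in $X$ solve \eqref{eq}.

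Let $w=\langle x,p\rangle$, $L=x\wedge p$, $\Gamma=r\sqrt{1+|p|^2}$ and $H=\sqrt{1+|p|^2}-1/r-U$. Then
\begin{equation}\label{motion}
\begin{gathered}
\Gamma=\sqrt{r^2+w^2+L^2}=1+r(H+U),\\
\dot r=\frac w\Gamma,\qquad\dot\theta=\frac L{r\Gamma},\qquad\dot L=U_\theta-\dot Q,\\
\dot w=H+U-\frac r\Gamma+rU_r,\qquad\dot H=-U_t-\dot Q\dot\theta,
\end{gathered}
\end{equation}
where the last line holds off the support of $\nu$. Note that $r/\Gamma\le1$ and that $U$, $U_t$, $U_\theta$, $rU_r$ are $O(r)$.

\begin{Definition}\label{mB}
Let $1\le m\le M$ and $B>0$. An \emph{$(m,B)$-point} is a constrained critical point, for any $k$ and $U$, such that:
\begin{enumerate}
\item $\nu=0$, $Q$ involves only orders $\le m$, $1\le\Psi_m\le\sqrt k$ and $\delta\le\Psi_m^{-2}$;
\item if $m>N$, then $\max r\ge\rho_0/2$;
\item if $m<M$, then either $\Psi_{m+1}\le B$, or $m=N$ and $\max r\le2\rho_0$.
\end{enumerate}
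\end{Definition}

\begin{Theorem}\label{key}
\emph{(a)} There is $A_*$ such that no constrained critical point satisfies $\rho_0/2\le\max r\le2\rho_0$, $\Psi_{N+1}\ge A_*$ and $\mu+\delta\le1/A_*$.

\emph{(b)} Fix $m$ and $B$. For small $v>0$, consider the numbers $J+2\pi^2/\Psi_m$ at all $(m,B)$-points with
\[
v/2\le\max\{1/\Psi_m,\sqrt\mu\}\le v.
\]
The closure of this set of numbers lies in a finite union $V(v)$ of open intervals, whose total length is $o(v)$ as $v\to0$.
\end{Theorem}

\section{The forced problem: proof of Theorem \ref{main}}\label{s3}

\subsection{Barriers}

\begin{Lemma}\label{barrier}
Fix $m$ and $B$. For every large $A$ there is a decreasing function $\varphi$, defined near $[-b,b]$ and with values in $[A,2A]$, with the following properties. Its graph consists of finitely many smooth arcs, on which $\sqrt A\le|\varphi'|\le A^2$. No $(m,B)$-point has $(J,\Psi_m)$ in the closure of one of these arcs and $\mu\le1/|\varphi'(J)|$, the derivative being taken along that arc. The same holds for all small translates $\varphi(\cdot+c_0)$.
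\end{Lemma}

\begin{proof}
Let $v_i=2^i/A$ for $0\le i\le I$, where $I$ is the largest index with $v_I\le A^{-1/4}$. Consider the lower semicontinuous step function
\[
\Phi=8v_I^{-2}+8\sum_{i=0}^Iv_i^{-2}\mathbf 1_{V(v_i)}.
\]
By Theorem \ref{key}(b), its integral over $[-b-1,b+1]$ is $o(A)$.

Take an $(m,B)$-point with $\Psi_m\in[A,2A]$ and put $g=J+2\pi^2/\Psi_m$. Locating $\max\{1/\Psi_m,\sqrt\mu\}$ among the $v_i$ shows that
\begin{equation}\label{alt}
\Phi(g)\ge8A^2\qquad\text{or}\qquad\mu>2/\Phi(g).
\end{equation}

Now let $g$ decrease from $b+1$ to $-b-1$, and define $a(g)$ by $a(b+1)=A$ and
\[
-\frac{da}{dg}=\begin{cases}\Phi(g)&\text{if }\Phi(g)<A^2/40,\\ a^2/(2\pi^2)&\text{otherwise.}\end{cases}
\]
As long as $a\le2A$, the right-hand side is at most $9\Phi$. Hence $a$ stays in $[A,2A]$. Put $c=g-2\pi^2/a$. In the second case $c$ is constant. In the first case $1/2\le dc/dg\le1$, so $\Phi\le|da/dc|\le2\Phi$.

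The curve $(c,a)$ is thus the graph of a function $\varphi$, with the jumps filled in, and \eqref{alt} gives the claim. Small translates are allowed because $V(v_i)$ is a neighbourhood of the closure of the values in question.
\end{proof}

We choose $A_M,A_{M-1},\dots,A_1$ in this order. The first is larger than a constant depending only on $U_0$, $T$ and $d$. Each later one satisfies $A_m\ge A_{m+1}^4$. Each $A_m$ is large enough for Lemma \ref{barrier}, with $B=2A_{m+1}$ if $m<M$. Let $\varphi_m$ be the resulting functions. Finally, let $\delta\le(2A_1)^{-2}$, and let $k$ be large in terms of $A_1$.

We may assume that $J$ has finitely many critical points in $X$. After a small translation, the levels at which the arcs of the $\varphi_m$ end are regular values of $J$. At a jump we give $\varphi_m$ the larger value. With $\rho(c)=\rho_0(1-c/(2b))$, define the closed subsets of $X$
\begin{align*}
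W_{N+1}&=\{\max r\le\rho(J)\}\cup\bigcap_{m>N}\{\Psi_m\le\varphi_m(J)\},\\
W_n&=W_{n+1}\cap\{\Psi_n\le\varphi_n(J)\}\quad(1\le n\le N),\qquad W_0=\emptyset.
\end{align*}

\subsection{A flow that preserves the filtration}

\begin{Proposition}\label{flow}
There is a continuous semiflow $\eta_\tau$ on $X$, of speed at most one, under which every $W_n$ is positively invariant. Along it $J$ is non-increasing, and decreases at a rate bounded away from zero outside any neighbourhood of the critical set. No critical point lies on the boundary of a set $W_n$ relative to $X$.
\end{Proposition}

\begin{proof}
The endpoints of the arcs divide $X$ into finitely many closed slabs $\{c'\le J\le c''\}$. We work on one slab, using the smooth extensions of the $\varphi_m$ to $[c',c'']$. At a point $x\in W_{N+1}$ we call \emph{active}:
\begin{itemize}
\item the constraint $\max r-\rho(J)$, if it vanishes and $\Psi_m\ge\varphi_m(J)$ for some $m>N$;
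\item the constraint $\Psi_m-\varphi_m(J)$ with $m>N$, if it vanishes and $\max r\ge\rho(J)$;
\item the constraint $\Psi_m-\varphi_m(J)$ with $m\le N$, if it vanishes and $x\in W_{m+1}$.
\end{itemize}
These conditions are closed. A flow that strictly decreases all active constraints preserves every $W_n$. A point of $W_n$ with no active constraint is interior to $W_n$.

Let $\mathcal C(x)$ be the closed convex hull of $\nabla J(x)$ and of the gradients of the active constraints. By the latter we mean the vectors
\[
\nabla\!\int P\dot\theta\,dt+|\varphi_m'(J)|\nabla J\qquad\text{and}\qquad\nabla\big(r(t)\big)+\frac{\rho_0}{2b}\nabla J,
\]
where $P$ is optimal of order $m$ and $t$ is a maximum point of $r$. The set $\mathcal C(x)$ is compact and upper semicontinuous in $x$.

We claim that $0\notin\mathcal C(x)$ if some constraint is active. Otherwise, dividing by the coefficient of $\nabla J$ shows that $x$ is a constrained critical point. If $\mu_n$ is the mass given to order $n$, then $\sum\mu_n|\varphi_n'(J)|\le1$.

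If the first constraint is active, then $\Psi_{N+1}\ge A_M-C$ and $\mu\le A_M^{-1/2}$, against Theorem \ref{key}(a). If it is not, then $\nu=0$; let $m$ be the largest active order. By the definition of the sets $W_n$, the loop $x$ is an $(m,B)$-point, with the $B$ chosen above. Since $|\varphi_n'|\ge|\varphi_m'|$ for $n<m$, we have $\mu\le1/|\varphi_m'(J)|$, against Lemma \ref{barrier}. The claim follows, and with it the last assertion.

The kinetic term is uniformly convex in $\dot x$, and all the other gradients depend compactly on $x$. Hence every sequence with $\operatorname{dist}(0,\mathcal C(x_j))\to0$ has a convergent subsequence. In particular $J$ satisfies the Palais--Smale condition, and $\operatorname{dist}(0,\mathcal C(x))\ge2\epsilon_0>0$ at all points with an active constraint.

Near each such point, choose a constant unit vector whose products with the elements of $\mathcal C$ are at most $-\epsilon_0$. Away from these points use $-\nabla J/(1+\|\nabla J\|)$. A partition of unity gives a locally Lipschitz vector field with the required properties on the slab.

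Finally, we follow these fields one slab after another. The result is continuous, because the fields cross the separating levels transversally. Invariance is kept, because the $\varphi_m$ can only jump upwards as $J$ decreases.
\end{proof}

\subsection{Moments and test loops}

For a measure $\fm$ on $\TT$ let $\zeta_l(\fm)=\int e^{2\pi ilt/T}d\fm$. For $x\in X$ put $\zeta_l(x)=\zeta_l(\fm_x)$, where $\fm_x$ is the probability measure proportional to $dt/r$.

Let $1\le n\le N$ and $C_n=3(n+1)^2A_n$. We call $y\in\TT^n$ \emph{good for} $x$ if $D_x(y)<C_n$. By \eqref{comp}, every $x\in W_n$ has a good $y$. Set
\[
e(y)=\prod_{j=1}^ne^{2\pi iy_j/T},\qquad\Pi_y(t)=\prod_{j=1}^n\big(e^{2\pi it/T}-e^{2\pi iy_j/T}\big).
\]
By \eqref{d}, $|\Pi_y|<1/4$ within distance $2d$ of the $y_j$. If $y$ is good, the rest of $\TT$ has $\fm_x$-measure $O(C_n/k)$. Hence $|\int\Pi_y\,d\fm_x|<1/2$. Expanding $\Pi_y$, we obtain
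\begin{equation}\label{moment}
\zeta_1(x)=\dots=\zeta_{n-1}(x)=0\quad\Longrightarrow\quad|\zeta_n(x)+(-1)^ne(y)|<\tfrac12.
\end{equation}
In particular $(\zeta_1,\dots,\zeta_n)\neq0$ on $W_n$.

\begin{Lemma}\label{Xi}
There is a continuous map $\Xi:W_n\setminus W_{n-1}\to\CC\setminus\{0\}$ such that $(-1)^{n-1}\zeta_n/\Xi$ has positive real part wherever $\zeta_1=\dots=\zeta_{n-1}=0$.
\end{Lemma}

\begin{proof}
Let $y,y'$ be good for $x\in W_n\setminus W_{n-1}$. Consider the union of the closed intervals of radius $2d$ around their $2n$ entries. Its components have length at most $8nd$.

Suppose that a component contains fewer entries of $y$ than of $y'$. Use $y$ in that component and $y'$ elsewhere. This gives at most $n-1$ points with $D_x<2C_n$. For $n>1$ it follows that $\Psi_{n-1}\le4C_n+C<A_{n-1}$, so $x\in W_{n-1}$, a contradiction. For $n=1$ it contradicts \eqref{apriori}, since $k$ is large.

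So every component contains equally many entries of $y$ and $y'$. By \eqref{d}, the arguments of $e(y)$ and $e(y')$ then differ by less than $\pi/2$. In view of \eqref{moment}, we can take $\Xi(x)=\int_{\TT^n}(C_n-D_x(y))_+\,e(y)\,dy$.
\end{proof}

Let $\mathcal B_n$ be the space of probability measures on $\TT$ made of at most $n$ atoms, with the weak topology. By Carath\'eodory's theorem \cite[\S4.1]{GS}, each non-zero vector of $\CC^n$ equals $(\zeta_1,\dots,\zeta_n)(\fm)$ for a unique positive measure $\fm$ made of at most $n$ atoms. On $\mathcal B_n$ this vector never vanishes, since $\int\Pi_y\,d\fm=0$ when $y$ lists the atoms. Normalizing it therefore gives a homeomorphism $\mathcal B_n\to S^{2n-1}$.

For $\fm\in\mathcal B_{N+1}$ define
\[
q_\fm(t)=\int_0^T\Big(1-(N+1)\,\fm\{t':\operatorname{dist}(t,t')<\varrho\}\Big)_+d\varrho.
\]
This is the mean distance from $t$ to the nearest part of $\fm$ of mass $1/(N+1)$. It is $1$-Lipschitz, it is at least $\operatorname{dist}(t,\operatorname{supp}\fm)$, and it vanishes at the heaviest atom. It depends continuously on $\fm$ in $C^0$. It does so in $H^1$ as well, being piecewise affine with boundedly many pieces.

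Put $q=q_\fm/(4T)+\epsilon$, and define a curve $\gamma(\fm,\theta_0)$ by
\[
r=q^2,\qquad\dot\theta=\frac{1-\dot r^2}{r}=\frac1{q^2}-4\dot q^2,\qquad\theta(0)=\theta_0\in S^1.
\]
There is a unique $\epsilon>0$ with $\int\dot\theta\,dt=2\pi k$; it is continuous in $\fm$ and is $O(k^{-1/2})$. The resulting loop has $|\dot x|^2=1-\dot r^2+\dot r^4\le1$ and $1/r-\dot\theta=4\dot q^2\le1$, so $J\le b$. Increasing $\Lambda$ if necessary, we obtain a continuous map $\gamma:\mathcal B_{N+1}\times S^1\to X$.

Let $\fm\in\mathcal B_n$ with $n\le N$, and let $y$ list its atoms. Then $x=\gamma(\fm,\theta_0)$ satisfies $D_x(y)\le T(4T/d)^2$. So $y$ is good for $x$, and $x\in W_n$ by \eqref{comp}. The integral of $\Pi_y$ has modulus less than $1/2$ for every measure on the segment from $\fm$ to $\fm_x$. Hence $(\zeta_1,\dots,\zeta_n)$ does not vanish on this segment. Writing $\gamma_\tau=\eta_\tau\circ\gamma$, we conclude that for all $\tau\ge0$ the map
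\begin{equation}\label{degree}
\Big(\frac{(\zeta_1,\dots,\zeta_n)}{|(\zeta_1,\dots,\zeta_n)|},\ \frac{x(0)}{|x(0)|}\Big)\circ\gamma_\tau:\ \mathcal B_n\times S^1\longrightarrow S^{2n-1}\times S^1
\end{equation}
has degree $\pm1$.

\subsection{Counting the critical points}

We first show that $W_n\setminus W_{n-1}$ contains at least three critical points, for each $1\le n\le N$. Suppose instead that its critical points lie on at most two levels $c_1>c_2$. Let $B_i\subset W_n\setminus W_{n-1}$ be a union of small disjoint relatively open balls around those at level $c_i$; it may be empty.

The points of $\mathcal M=\mathcal B_n\times S^1$ whose orbits $\gamma_\tau$ never meet the interior of $W_{n-1}$ form a compact set $\mathcal K$. On $\mathcal K$, the function $J\circ\gamma_\tau$ decreases to $c_1$ or to $c_2$. The subset where the limit is $c_1$ is compact, and the convergence there is uniform by Dini's theorem. By Proposition \ref{flow}, this subset lies in $O_1=\gamma_{\tau_1}^{-1}(B_1)$ for large $\tau_1$. In the same way, $\mathcal K\setminus O_1$ lies in $O_2=\gamma_{\tau_2}^{-1}(B_2)$ for large $\tau_2$. By compactness, $\gamma_\tau$ maps $\mathcal M\setminus(O_1\cup O_2)$ into $W_{n-1}$ for some $\tau\ge\tau_1,\tau_2$.

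Let $Z\subset\mathcal M$ be the set where $\zeta_1,\dots,\zeta_{n-1}$ vanish at $\gamma_\tau$. By \eqref{moment} with $n-1$ in place of $n$, the orbits of $Z$ stay in $W_n\setminus W_{n-1}$ up to time $\tau$. Hence $Z\subset O_1\cup O_2$.

On $Z\cap O_1$ the map $\Xi\circ\gamma_{\tau_1}$ has a continuous argument. By homotopy so does $\Xi\circ\gamma_\tau$, and by Lemma \ref{Xi} so does $\zeta_n\circ\gamma_\tau$. Similarly, $x(0)\circ\gamma_\tau$ has a continuous argument on $Z\cap O_2$. Therefore the two classes defined by these maps in the \v Cech cohomology group $\check H^1(Z)$ have zero cup product.

On the other hand, $Z$ is the preimage under \eqref{degree} of the torus $\{\zeta_1=\dots=\zeta_{n-1}=0\}$, and that cup product is the pull-back of the top class of the torus. Multiplying it by the pull-back of the Thom class of the torus, and evaluating on $\mathcal M$, gives the degree of \eqref{degree} up to sign. This is a contradiction.

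It remains to find two critical points in $X\setminus W_N$. Let $\mathbb D$ be the cone over $\mathcal B_N$, a disc of dimension $2N$. We map it to $\mathcal B_{N+1}$ by taking convex combinations with a fixed Dirac mass, and consider $\gamma_\tau$ on $\mathbb D\times S^1$. The boundary is sent into $W_N$. By \eqref{degree}, the map $(\zeta_1,\dots,\zeta_N,x(0)/|x(0)|)\circ\gamma_\tau$ has degree $\pm1$ over $\{0\}\times S^1\subset\CC^N\times S^1$.

As before, $x(0)\circ\gamma_\tau$ therefore defines a non-zero class in $\check H^1(Z)$, where now $Z$ is the zero set of $(\zeta_1,\dots,\zeta_N)\circ\gamma_\tau$. If $X\setminus W_N$ had at most one critical level, the covering argument would give $Z\subset O_1$, and this class would vanish.

We have found $3N+2$ critical points, which proves Theorem \ref{main}. \qed

\section{Small forcing terms: proof of Theorem \ref{sharp}}\label{s4}

Let $k$ be so large that $2\pi Nk^3(k^2-N^2)^{-3/2}<T$. By \cite[Section 4.1]{BDP}, the $T$-periodic solutions of the unforced problem with winding number $k$ form tori $\mathcal T_1,\dots,\mathcal T_N$ and a circle $\mathcal T_{N+1}$. Each consists of the loops $e^{i\psi}x_n(t-\tau)$. On $\mathcal T_n$, for $n\le N$, the radius has minimal period $T/n$, and
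\[
L=\frac{k}{\sqrt{k^2-n^2}},\qquad H=\sqrt{1-(2\pi n/T)^{2/3}}.
\]
The same formulas hold on the circle, with a real value of $n$ in $(N,N+1)$. Since $L$ increases and $H$ decreases with $n$, the ranges $\{r:\sqrt{1+L^2/r^2}-1/r\le H\}$ of the radii are strictly nested.

All these critical manifolds are non-degenerate. For the tori, this is because the frequencies $(1-H^2)^{3/2}$ and $(1-H^2)^{3/2}L/\sqrt{L^2-1}$ have non-zero Jacobian in $(H,L)$; see \cite{BDF}. For the circle it is proved in \cite{BFP} whenever $T\ne2\pi nk^3(k^2-n^2)^{-3/2}$ for $1\le n<k$, which is the case here.

As $U\to0$ in $C^2$, all solutions with winding number $k$ approach these manifolds. To see this, note from \eqref{motion} that $L$ and $H$ oscillate by $o(1)$. Evaluating at a zero of $\dot w$ shows that $H$ is bounded, and hence so is $\Gamma$. Suppose that $\min r\to0$. At a minimum of $r$ we have $w=0$ and $\dot w\ge0$, so $|L|\ge1-o(1)$. Then $\dot\theta\ge1/(Cr)$ everywhere, and $\int dt/r$ is bounded. This is impossible, because $|\dot r|<1$. So $r$ stays away from zero, and the solutions form a precompact set.

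Take $U=\epsilon V$. By the Lyapunov--Schmidt reduction \cite[Chapter 10]{MW}, the solutions now correspond to the critical points of functions on $\bigcup\mathcal T_n$. These functions are smooth in $\epsilon$ and in any parameters of $V$, and for $\epsilon=0$ they equal $f_V(x)=\int V(t,x)\,dt$.

We claim that $f_V$ can be any trigonometric polynomial, chosen independently on each $\mathcal T_n$. For $V=g(r)e^{i(2\pi lt/T+l'\theta)}$ with $g\in C_c^\infty(0,\infty)$,
\[
f_V\big(e^{i\psi}x_n(\cdot-\tau)\big)=e^{i(2\pi l\tau/T+l'\psi)}\int_\TT g(r_n(t))\,e^{i(2\pi lt/T+l'\theta_n(t))}\,dt.
\]
Suppose that the first factor is a character of $\mathcal T_n$. Then the exponential in the integral takes the same value at all minimum points of $r_n$. If $g\ge0$ is concentrated near $\min r_n$, the integral is therefore non-zero, while $f_V=0$ on $\mathcal T_{n'}$ for $n'>n$. The claim follows by descending induction on $n$, taking real parts.

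On the circle we prescribe a cosine. On each torus, in angular coordinates $(\phi_1,\phi_2)$, we prescribe
\[
f+\sum_{i=1}^5a_if_i,\qquad f=\sin\phi_1+\sin\phi_2-\sin(\phi_1+\phi_2).
\]
Here the $f_i$ are trigonometric polynomials whose vectors of first and second derivatives at the origin form a basis of $\RR^5$. The function $f$ has exactly three critical points. Two are the non-degenerate points $\pm(2\pi/3,2\pi/3)$. The third is the origin, where $f=\frac12\phi_1\phi_2(\phi_1+\phi_2)+O(|\phi|^5)$ and so $|\nabla f|\ge|\phi|^2/C$.

By the implicit function theorem, we can choose all the parameters $a_i=O(\epsilon)$ so that the first and second derivatives of each reduced function vanish at the origin. Each reduced function is also $C^3$-close to $f$, so it has exactly three critical points. The circle contributes exactly two. \qed

\section{Appendix: proof of Theorem \ref{key}}

We omit the index of sequences and pass to subsequences freely.

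\subsection{Ejection solutions}

Put $E(t)=\nabla_xU_0(t,0)$. As $r+\delta\to0$,
\begin{equation}\label{taylor}
U=\langle E,x\rangle+o(r),\qquad rU_r=\langle E,x\rangle+o(r),\qquad U_t=\langle\dot E,x\rangle+o(r).
\end{equation}
These terms average out when the rotation is fast. Indeed, if $r\dot\theta\to1$ uniformly along a sequence, then $ge^{i\theta}=-irg\,\frac d{dt}e^{i\theta}+o(|g|)$ for any function $g$. Integrating by parts on an interval of bounded length gives
\begin{equation}\label{av}
\int ge^{i\theta}dt=o(\sup|g|)+O\big(\sup|rg|+\sup|\tfrac d{dt}(rg)|\big).
\end{equation}

\begin{Lemma}\label{eject}
Let $x$ solve \eqref{eq} with potential $U_0$ for $t>t_0$. Assume that $x\to0$ as $t\to t_0$ and that $1/r-\dot\theta$ is integrable near $t_0$. Then $L\to1$, $w\to0$ and $H\to h>0$. Moreover there are $\tau_0\in(0,1)$ and $\rho_0>0$, depending only on $U_0$ and $T$, such that the first zero $t_1>t_0$ of $w$ satisfies
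\[
t_1-t_0>\tau_0,\qquad\text{and}\qquad t_1-t_0>\frac T{2N+4}\quad\text{if }r(t_1)\le2\rho_0.
\]
The same holds with time reversed.
\end{Lemma}

\begin{proof}
By \eqref{motion}, $H$, $L$ and $w$ have limits at $t_0$, and $\Gamma\to1$. Since $1/r-\dot\theta=(1-L/\Gamma)/r$ and $r\le t-t_0$, we must have $L\to1$. Hence $w\to0$ and $\dot w\to h$, which forces $h\ge0$.

Let $r_\tau=\sup_{(t_0,t_0+\tau]}r$ for $\tau\le\tau_0$. If $\tau_0$ is small, then $\Gamma\ge1/2$ and $|\dot w-h|\le Cr_\tau$ on this interval. Thus $r_\tau\le\tau^2(h+Cr_\tau)$, and so $r_\tau\le2h\tau^2$. It follows that $h>0$ and that $\dot w\ge h/2$ on $(t_0,t_0+\tau_0]$.

Now take a sequence of such solutions with $r(t_1)\to0$. The bound $\dot w\ge h/2$ and the boundedness of $L$ imply $h\to0$. By Gronwall's lemma, $r$, $w$ and $H$ are $O(h)$ up to time $\min(t_1,t_0+4)$, and $r\dot\theta\to1$ there. By \eqref{taylor} and \eqref{av}, the integrals of $U$, $rU_r$ and $U_t$ are $o(h)$. Hence $r/h=1-\cos(t-t_0)+o(1)$ and $w/h=\sin(t-t_0)+o(1)$. Therefore $\liminf(t_1-t_0)\ge\pi>T/(2N+4)$.
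\end{proof}

\subsection{Limit configurations}

For $0<\sigma\le1$ we set
\[
R=r/\sigma,\qquad W=w/\sigma,\qquad K=H/\sigma,\qquad u=U/\sigma,\qquad s=\sigma\theta.
\]
Then $\Gamma=1+\sigma^2R(K+u)$ and, off the support of $\nu$,
\begin{equation}\label{scaled}
\dot R=\frac W\Gamma,\quad\dot s=\frac L{R\Gamma},\quad\dot W=K+u-\frac R\Gamma+Ru_R,\quad\dot K=-u_t-\frac{\dot Q\dot s}{\sigma^2}.
\end{equation}

\begin{Proposition}\label{limit}
Consider a sequence of constrained critical points with $k\to\infty$ and $\mu+\delta\to0$. Assume one of the following:
\begin{itemize}
\item[(A)] $\max r$ is bounded away from zero;
\item[(B)] $\max r\to0$, $\nu=0$, $Q$ involves only orders $\le N$, and $\Psi_n\le\sqrt k$ for some $n$.
\end{itemize}
Along a subsequence there are numbers $\sigma\in\{1,\frac12,\frac14,\dots\}$, comparable to $\max r$ and equal to $1$ in case (A), such that $\mu=o(\sigma^2)$ and $R\to\bar R$ uniformly. The limit has finitely many zeros, at mutual distances greater than $\tau_0$. It vanishes quadratically at each of them, and there the limit of $K$ has positive one-sided limits.

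In case (A) there are at most $N+1$ zeros if $\max\bar R\le2\rho_0$. In case (B) there are exactly $N+1$ zeros.
\end{Proposition}

\begin{proof}
We call the components of $\{\bar R>0\}$ \emph{arcs}.

\emph{Step 1: the arcs in case (A).} Since $|\dot x|<1$, we may assume that $x\to\bar x$ uniformly. The limit has a zero because $k\to\infty$. By \eqref{EL}, $p$ has bounded variation on compact subsets of an arc. If $p$ were unbounded there, $\bar x$ would move along a straight line with unit speed throughout the arc. This is impossible, since an arc starts and ends at the origin.

So $\bar x$ solves \eqref{EL} on each arc, with $U=U_0$, $Q=0$ and a measure supported where $|\bar x|$ is maximal. The jumps of $w$ are non-negative. At a maximum point of $|\bar x|$ we therefore have $w(t^-)\ge0\ge w(t^+)\ge w(t^-)$, and $w$ vanishes. By \eqref{apriori} and Fatou's lemma, Lemma \ref{eject} applies at both ends of the arc, up to the nearest zero of $w$. Thus every arc is longer than $2\tau_0$. It is longer than $T/(N+2)$ if $\max|\bar x|\le2\rho_0$.

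\emph{Step 2: the arcs in case (B).} By \eqref{motion}, $L$ oscillates by $o(1)$ and $r\dot w=\Gamma-1+o(1)$. Evaluating at a maximum and at a minimum of $r$ gives $|L|\to1$, hence $L\to1$ as $k>0$. Evaluating at the extrema of $w$ gives $w\to0$. Choose the dyadic number $\sigma\to0$ so that
\begin{equation}\label{sigma}
\sigma^2\le\mu+\max\big(r^2+w^2+|L-1|\big)<4\sigma^2.
\end{equation}
Then $\Gamma=L+\frac12(r^2+w^2)+O(\sigma^4)$, $r\dot w=O(\sigma^2)$ and $r\dot\theta\to1$. Moreover,
\[
\frac d{dt}(L+Q-rU)=U_\theta\Big(1-\frac L\Gamma\Big)-\dot r(U+rU_r)-rU_t.
\]
Apply \eqref{taylor} and \eqref{av}, with $g$ a component of $rwE$ or of $r^2\dot E$. We get $L+Q-rU=1+l\sigma^2+o(\sigma^2)$ uniformly, for some constant $l$.

We may assume that $Q/\sigma^2\to\bar Q$ uniformly, and we put $f=l-\bar Q$. Then
\[
r\dot w=\sigma^2f+\tfrac12(w^2-r^2)+2r\langle E,x\rangle+o(\sigma^2).
\]
The oscillating term is removed by setting $\tilde W=(w+2r\langle E,ix\rangle)/\sigma=W+O(\sigma)$. This gives
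\begin{equation}\label{ric}
\dot R=\tilde W+o(1),\qquad R\,\dot{\tilde W}=f+\tfrac12(\tilde W^2-R^2)+o(1).
\end{equation}

We claim that $f\equiv0$. Multiply the second equation by $f_+/R$ and integrate by parts. Together with the bound $\int Q\,dt/r\le\mu(\sqrt k+C)$, this yields
\[
\int_\TT\frac{f_+^2+\bar Q}{R}\,dt\le C(1+\sigma\sqrt k)+o(1)\int_\TT\frac{dt}R.
\]
If $l>0$, the numerator has a positive minimum, so $k\le C(1/\sigma+\sqrt k)$. This is absurd, because $1/\sigma\le C(\Psi_n+C)\le C\sqrt k$. Hence $l\le0$.

A weight of order at most $N$ vanishes on at most $N$ intervals of length $2d$. By \eqref{d}, it is positive on a closed interval longer than $2\pi$. So if $f\not\equiv0$, then $f<0$ on such an interval. There $Y=\tilde W/R$ satisfies $\dot Y\le-\frac12(1+Y^2)$ by \eqref{ric}. This forces $Y$ to blow up within time $2\pi$, which is impossible. The claim is proved, and it implies $l=0$ and $\mu=o(\sigma^2)$.

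We may assume that $R\to\bar R$ uniformly. If $\bar R\equiv0$, then \eqref{ric} at the extrema of $\tilde W$ gives $W\to0$. Also $L-1=o(\sigma^2)$, and this contradicts \eqref{sigma}. So $\sigma$ is comparable to $\max r$.

On each arc, \eqref{ric} shows that $q=\sqrt{\bar R}$ solves $4\ddot q+q=0$. Thus every arc has length $2\pi$. On it $K=(\Gamma-1-rU)/(\sigma r)$ converges to the positive constant $2\dot q^2+q^2/2$.

\emph{Step 3: the arcs fill the circle.} Let $t_*$ be the right endpoint of an arc, and let $I=[t_*-d,t_*+d]$. In both cases, the limits of $W$ and $K$ tend to $0$ and to some $h>0$ as $t\uparrow t_*$.

For an optimal weight $P$ we have $\dot P=\sum g_i$, where $g_i=-\partial P/\partial y_i$. Optimality gives $\int g_i\dot s\,dt=0$. The function $g_i$ is non-negative on $[y_i+d,y_i+2d]$, non-positive on $[y_i-2d,y_i-d]$, and zero elsewhere.

If the first of these intervals meets $I$, the second lies in $[t_*-5d,t_*-d]$, where $|\dot s|\le1/R$ is bounded. So the integral of $g_i\dot s$ over the first interval is bounded too. The negative part of $\dot s$ has bounded integral by \eqref{apriori}. It follows that $\int_I(\dot P\dot s)_+\,dt\le C$.

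Since $\mu=o(\sigma^2)$, equations \eqref{scaled} now give $K\ge h/2$ and $\dot W\ge h/4$ on a fixed neighbourhood of $t_*$. As $L$ is bounded, $\bar R>0$ immediately to the right of $t_*$. So every arc is followed at once by another, and the zeros are finite in number.

In case (B), $T$ is a multiple of $2\pi$, so $T=2\pi(N+1)$. The remaining assertions follow from Steps 1 and 2.
\end{proof}

\begin{Lemma}\label{weights}
In Proposition \ref{limit}, let $\bar t_0,\dots,\bar t_{n_*}$ be the zeros of $\bar R$, and let $\Theta_i=\int_{|t-\bar t_i|<d}dt/R$.
\begin{enumerate}
\item $\sigma\Psi_n$ is bounded if $n>n_*$, and tends to infinity if $n\le n_*$.
\item If $n\le n_*$, the optimal weights of order $n$ are eventually constant on a fixed neighbourhood of each zero.
\item If $n=n_*$, then $\sigma\Psi_n=\big(\sum_i1/\Theta_i\big)^{-1}+O(1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Fatou's lemma $\Theta_i\to\infty$, so (1) follows from \eqref{comp}. By \eqref{apriori}, $\int P\dot s\,dt=\int P\,dt/R+O(1)$.

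For (2), take a sequence of optimal weights whose markers converge. Call a marker attached to a zero if its limit is within $3d$ of it. Suppose that some marker is unattached, or that two are attached to the same zero. Then some zero $\bar t$ has no marker attached.

In the first case, move the unattached marker to $\bar t$. In the second, centre one of the two markers at their zero with $\lambda=0$, and move the other to $\bar t$ with the sum of the two $\lambda$'s. Either change costs $O(1)$ and lowers the weight near $\bar t$ from $2$ to at most $1$. This contradicts optimality.

So the markers are attached to distinct zeros. Suppose that the limit of one of them is at distance at least $d$ from its zero $\bar t$. Centring it costs $O(1)$. The gain tends to infinity by Fatou's lemma, because $|t-\bar t|/\bar R$ is not integrable on either side of $\bar t$. This proves (2).

For $n=n_*$ we now have $\sigma\Psi_n=\min_\lambda\sum\lambda_i^2\Theta_i+O(1)$, which is (3).
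\end{proof}

\begin{proof}[Proof of Theorem \ref{key}(a)]
Otherwise there is a sequence in case (A) with $\max r\le2\rho_0$ and $\Psi_{N+1}\to\infty$. Its limit has at most $N+1$ zeros, against Lemma \ref{weights}(1).
\end{proof}

\subsection{Collision orbits}

We need the orbits that spiral into the origin, with bounds uniform in $\sigma$. They form a stable manifold of parabolic type, as in McGehee \cite{Mc}; we construct it directly.

Assume $\dot Q=0$ and $\nu=0$, and put $\ell=(L^2-1-2rU)/\sigma^2$. From \eqref{motion},
\begin{align}
W^2&=2RK-\ell+R^2\big(\sigma^2(K+u)^2-1\big),\label{W}\\
\dot\ell&=2\sigma Lu_\theta R(K+u)/\Gamma-2W(u+Ru_R)/\Gamma-2Ru_t.\nonumber
\end{align}
Let $S$ be a primitive of the integrand of $J/\sigma$, so that
\begin{equation}\label{S}
\dot S=\frac{R^2+W^2}{R\Gamma(\Gamma+L)}-\frac R\Gamma+u.
\end{equation}
Where $R$ is small, $W<0$ and $L>0$, we use $s$ as independent variable and set $z=R^{-1/2}$. The equations become
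\begin{equation}\label{sys}
\begin{gathered}
z'=\tfrac12\sqrt{2K-\ell z^2}+z^{-2}f_0,\qquad t'=z^{-2}f_1,\\
K'=z^{-4}f_2,\qquad\ell'=z^{-5}f_3,\qquad S'=z^{-2}f_4.
\end{gathered}
\end{equation}
The $f_i$ depend on $(1/z,t,K,\ell z^2)$ and on $(s,\sigma)$. We consider them for $1/z$ and $\ell z^2$ small and $K$ in a compact subset of $(0,\infty)$. For $U=U_0$ they are smooth in the first four variables, with bounds uniform in $(s,\sigma)$. Replacing $U_0$ by $U$ changes them by $O(\delta)$.

Let $U=U_0$, let $(t_0,h,z_0)$ range in a compact subset of $\RR\times(0,\infty)\times\RR$, and put $\beta=\sqrt{h/2}$. We look for a solution on $[s_0,\infty)$ in the ball
\[
\sup_{s\ge s_0}\Big(|z-\beta s-z_0|+s^{1/2}|t-t_0|+s^2|K-h|+s^{7/2}|\ell|\Big)\le1,
\]
by integrating \eqref{sys} from infinity. The integral operator and its Lipschitz constant are $O(s_0^{-1/2})$ in this norm. The operator is smooth, also in the parameters, uniformly in $\sigma$.

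For large $s_0$ we thus obtain a unique \emph{collision orbit}. It depends smoothly on $(t_0,h,z_0)$ in the above norm, uniformly in $\sigma$, and satisfies
\[
z=\beta s+z_0+O(s^{-1}),\quad t=t_0+O(s^{-1}),\quad K=h+O(s^{-3}),\quad\ell=O(s^{-4}).
\]
\emph{Ejection orbits} are defined symmetrically on $(-\infty,-s_0]$.

Along solutions, $dS$ is the restriction of the form
\[
\vartheta=\frac{\langle p,dx\rangle-d\theta-H\,dt}\sigma=\frac WR\,dR+\frac{L-1}{\sigma^2}\,ds-K\,dt.
\]
If $\partial$ is a derivative with respect to the parameters at fixed $s$, then $\partial R/R=O(1)$. Since $W\to0$, we get
\begin{equation}\label{bdry}
\vartheta(\partial)\to-h\,\partial t_0\qquad\text{as }|s|\to\infty.
\end{equation}

\subsection{Close encounters}

Consider a sequence of $(m,B)$-points such that $v=\max\{1/\Psi_m,\sqrt\mu\}\to0$. Proposition \ref{limit} applies. We claim that $\bar R$ has exactly $m+1$ zeros.

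In case (A) there are at least $m+1$, by Lemma \ref{weights}(1). There are at most $m+1$, by Definition \ref{mB}(3) or, for $m=M$, by the choice of $M$. In case (B) all the $\Psi_n$ tend to infinity, so Definition \ref{mB} forces $m=N$. This proves the claim.

By Lemma \ref{weights}, $\sigma\Psi_m\to\infty$ and $Q$ is constant near each zero. In particular
\begin{equation}\label{small}
v/\max r\to0.
\end{equation}

Near the $i$-th zero, $K$ and $\dot W$ are bounded and bounded away from zero. So $R$ has a unique minimum point $t_i$ there. Put
\[
h_i=K(t_i),\qquad\kappa_i=\sqrt{2h_iR(t_i)},\qquad\varepsilon=\sum_{i=0}^m\kappa_i,\qquad\tau=t-t_i.
\]
As $R$ increases with $|\tau|$, equations \eqref{scaled} give
\begin{equation}\label{inner}
\begin{gathered}
K=h_i+O(R|\tau|),\qquad W=h_i\tau+O(R|\tau|),\\
R=\frac{\kappa_i^2}{2h_i}+\frac{h_i\tau^2}2+O(R\tau^2).
\end{gathered}
\end{equation}
By \eqref{W} and \eqref{S}, it follows that
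\begin{equation}\label{inner2}
\ell=\kappa_i^2+O(R^2),\qquad\dot S=h_i-\frac{\kappa_i^2}{2R}+O(R).
\end{equation}
The same formulas hold on collision orbits, with $\kappa_i=0$. From \eqref{inner} we get $\Theta_i=2\pi/\kappa_i+O(1)$. Lemma \ref{weights}(3) then gives
\begin{equation}\label{eps}
\pi\varepsilon=\frac{2\pi^2}{\sigma\Psi_m}+O(\varepsilon^2).
\end{equation}

On each interval $(t_i,t_{i+1})$, with $t_{m+1}=t_0+T$, we choose the lift of $\theta$ that lies in $[0,2\pi)$ at the midpoint. Then $s$ is bounded on compact subsets of the corresponding arc.

\begin{Lemma}\label{pass}
There are a fixed large $s_0$ and bounded numbers $z_i^-$ with the following property. Compare $x$, as it approaches $t_i$, with the collision orbit of parameters $(t_i,h_i,z_i^-)$. Their states at $s=s_0$ differ by $O(\varepsilon^{5/4}+\delta)$. The increment of $S$ along $x$, from $s_0$ to the time $t_i$, equals its increment along the orbit on $[s_0,\infty)$, plus
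\[
-\tfrac\pi2\kappa_i+O(\varepsilon^{5/4}+\delta).
\]
The same holds after $t_i$, with an ejection orbit of parameters $(t_i,h_i,z_i^+)$.
\end{Lemma}

\begin{proof}
Let $s_1$ be the value of $s$ at which $R=\varepsilon$, and let $\beta=\sqrt{h_i/2}$. While $R\ge\varepsilon$, \eqref{inner} and \eqref{inner2} give $\ell=O(z^{-4})$ and $z'=\beta+O(z^{-2})$. So $z-\beta s$ is bounded there, and $s_1$ is comparable to $\varepsilon^{-1/2}$.

By the intermediate value theorem, we can choose $z_i^-$, bounded independently of $s_0$, so that the two values of $z$ agree at $s_0$. Denote by $\Delta$ the difference between $x$ and the orbit at equal $s$, and set
\[
\mathcal D=\frac{|\Delta z|}s+|\Delta t|+|\Delta K|+s^2|\Delta\ell|,\qquad\mathcal Y=\delta+\sup_{[s_0,s_1]}s^{-1/2}\mathcal D.
\]
From \eqref{sys}, with constants independent of $s_0$,
\begin{gather*}
|\Delta z'|\le C\big(|\Delta K|+s^2|\Delta\ell|+\mathcal Ys^{-3/2}\big),\qquad|\Delta t'|+|\Delta S'|\le C\mathcal Ys^{-3/2},\\
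|\Delta K'|\le C\mathcal Ys^{-7/2},\qquad|\Delta\ell'|\le C\mathcal Ys^{-9/2}.
\end{gather*}
At $s_1$ we have $\Delta K=O(\varepsilon^{3/2})$ and $\Delta\ell=O(\varepsilon^2)$. There both curves satisfy $t_i-t=1/(\beta z)+O(\varepsilon^{3/2})$, by \eqref{inner}. Integrating backwards from $s_1$,
\begin{gather*}
|\Delta t|\le C(\varepsilon^{3/2}+\mathcal Ys^{-1/2}),\\
|\Delta K|+s^2|\Delta\ell|\le C(\varepsilon^{3/2}+\varepsilon^2s^2+\mathcal Ys^{-3/2})\le C(\varepsilon^{5/4}s^{1/2}+\mathcal Ys^{-3/2}).
\end{gather*}
Integrating $\Delta z'$ forwards from $s_0$ then gives $|\Delta z|\le C(\varepsilon^{5/4}s^{3/2}+\mathcal Y)$. Altogether $\mathcal Y\le\delta+C(\varepsilon^{5/4}+\mathcal Y/s_0)$. For large $s_0$ this means $\mathcal Y=O(\varepsilon^{5/4}+\delta)$.

This proves the first assertion, and shows that the increments of $S$ on $[s_0,s_1]$ differ by $O(\mathcal Y)$. Beyond $s_1$ we use \eqref{inner2}. The two time intervals have length $O(\varepsilon^{1/2})$, and their lengths differ by $O(\varepsilon^{3/2}+\mathcal Y)$. Finally, by \eqref{inner}, $\int dt/R=\pi/\kappa_i+O(\varepsilon^{-1/2})$ along $x$ on this interval.
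\end{proof}

\subsection{The reduced action}

Let $\omega=(t_i,h_i,z_i^-,z_i^+)_{i=0}^m\in\RR^{4m+4}$ be arbitrary, with indices read cyclically. For each $i$, continue the $i$-th ejection orbit forwards and the $(i+1)$-th collision orbit backwards, as solutions with potential $U_0$.

If $\sigma=1$, continue them to the time $(t_i+t_{i+1})/2$, and join their endpoints by a segment in the coordinates $(x,p)$. If $\sigma<1$, continue them in the variable $s$ to $s=0$, and join their endpoints by a segment in the coordinates $(t,R,W,K)$. Let $G_\sigma(\omega)$ be the integral of $\vartheta$ over all the resulting orbits and segments. This defines a smooth function, depending only on $U_0$, $m$ and $\sigma$, on the open set where the construction is possible.

The first variation of $\int\vartheta$ along a solution consists of boundary terms. Those at the collisions cancel, by \eqref{bdry}. Those at the endpoints of the segments cancel with the boundary terms of the segments. Hence $\partial G_\sigma$ is the integral over the segments of $d\vartheta(\partial,\cdot)$.

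Return to our sequence, with $\omega$ given by Lemma \ref{pass}. Between consecutive encounters, that is for the portion from $s=-s_0$ to $s=s_0$, the state of $x$ stays in a compact subset of $\{R>0\}$.

If $\sigma=1$, we use equation \eqref{EL} on this portion. If $\sigma<1$, we use \eqref{scaled} with $s$ as independent variable. Its right-hand sides, for $U=U_0$ and $Q=0$, have derivatives in $(t,R,W,K)$ bounded uniformly in $(s,\sigma)$. In both cases the interval of integration is bounded, and $x$ solves the $U_0$-equation up to an error $O(\delta+\mu/\sigma^2)$.

Gronwall's lemma has two consequences. First, $G_\sigma$ is defined on a ball of fixed radius around $\omega$, with derivatives of each order bounded along the sequence. Second, the continued orbits stay within $O(\mathcal E)$ of $x$, where
\[
\mathcal E=\varepsilon^{5/4}+\delta+\mu/\sigma^2.
\]
The segments therefore have length $O(\mathcal E)$. Summing the increments of $S$, we obtain
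\[
\nabla G_\sigma(\omega)=O(\mathcal E),\qquad J(x)/\sigma=G_\sigma(\omega)-\pi\varepsilon+O(\mathcal E).
\]
By \eqref{eps} we have $\varepsilon=O(v/\sigma)$. Also $\delta,\mu\le v^2$. Hence
\begin{equation}\label{final}
|\nabla G_\sigma(\omega)|+\Big|\frac1\sigma\Big(J+\frac{2\pi^2}{\Psi_m}\Big)-G_\sigma(\omega)\Big|\le C\Big(\frac v\sigma\Big)^{5/4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{key}(b)]
What we have proved holds along a subsequence of every sequence with $v\to0$. Arguing by contradiction, there is thus a single constant $C$ with the following property. Every $(m,B)$-point with small $v$ satisfies \eqref{final} for some dyadic $\sigma\in[\max r/C,1]$ and some $|\omega|\le C$. Moreover, $G_\sigma$ is defined on the ball of radius $1/C$ around $\omega$, and its derivatives up to order $40(m+1)$ are bounded there by $C$. By \eqref{small}, we also have $v/\sigma\le\epsilon(v)$ for a function $\epsilon(v)\to0$.

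We now use Yomdin's theorem \cite{Yo}. It states that if $G$ has derivatives up to order $q$ bounded by $C$ on a ball of $\RR^n$, then for $0<\xi<1$ the set $\{G(\omega):|\nabla G(\omega)|\le\xi\}$ is covered by $C'\xi^{-n/q}$ intervals of length $\xi$. Here $C'$ depends only on $C$, $n$, $q$ and the radius.

In our case $n/q=1/10$, and for each $\sigma$ a bounded number of balls suffices. Take $\xi=C(v/\sigma)^{5/4}$. By \eqref{final}, the values of $J+2\pi^2/\Psi_m$ belonging to a given $\sigma$ are covered by finitely many intervals of total length at most
\[
C\sigma(v/\sigma)^{9/8}=Cv(v/\sigma)^{1/8}.
\]
The sum over the dyadic $\sigma\le1$ with $v/\sigma=o(1)$ has finitely many terms and is $o(v)$. Enlarging the intervals slightly completes the proof.
\end{proof}

\end{document}
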